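# Bubble-sheet quantization by fitting a quadric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the bubble-sheet quantization theorem of Du and Haslhofer. We fit a quadric to the rescaled flow by least squares and apply Huisken's monotonicity formula to the square of its defining polynomial. One energy inequality then reduces the theorem to an explicit matrix ODE. The proof works in all dimensions and does not use convexity. It also shows that the quantized matrix is constant in time and gives a rate of convergence.

## 1. Introduction

Let $k,m\ge1$ and $n=k+m$. Write $x=(y,z)\in\mathbb R^k\times\mathbb R^{m+1}$, and set
$$r_0=\sqrt{2m},\qquad \Gamma=\{|z|=r_0\}=\mathbb R^k\times S^m(r_0).$$
Let $M_t\subset\mathbb R^{n+1}$, $t\ll0$, be a smooth, properly embedded mean curvature flow, and let $\Sigma_\tau=e^{\tau/2}M_{-e^{-\tau}}$. Our only hypothesis is that the tangent flow at $-\infty$ is the cylinder:

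**(H)** As $\tau\to-\infty$, $\Sigma_\tau$ converges to $\Gamma$ smoothly on compact sets, with multiplicity one.

Thus in any fixed ball, for $\tau\ll0$, $\Sigma_\tau$ is the graph $\{(y,(r_0+u(y,\omega,\tau))\,\omega):\omega\in S^m\}$, and $u\to0$ in $C^\infty_{\rm loc}$.

**Theorem.** *Assume (H). There is a constant symmetric $k\times k$ matrix $Q$, each of whose eigenvalues is $0$ or $-\sqrt{2m}/4$, such that for all $l\in\mathbb N$ and $L<\infty$,*
$$\big\|\,|\tau|\,u(\cdot,\tau)-y^\top Qy+2\operatorname{tr}Q\,\big\|_{C^l(\Gamma\cap B_L)}=O\Big(\frac{\log|\tau|}{|\tau|}\Big)\qquad(\tau\to-\infty).$$

An ancient noncollapsed flow in $\mathbb R^4$ with a bubble-sheet tangent flow satisfies (H) with $k=2$ and $m=1$, and then $\sqrt{2m}/4=1/\sqrt8$. So the Theorem contains the bubble-sheet quantization theorem [DH1, Theorem 1.1]. The slowly varying rotation allowed there in the rank-one case is here constant. Section 7 also derives the Gaussian-norm version stated in [DH1, Section 3].

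### Previous proofs

- **Du and Haslhofer** [DH1] use the Łojasiewicz inequality of Colding and Minicozzi [CM], the shrinker barriers and inverse Poincaré inequality of [ADS, CHH], Zhu's symmetry improvement theorem [Z], and the Merle–Zaag lemma [MZ]. They proved that $Q$ is constant in a second paper [DH2].
- **Du and Zhu** [DZ] extended this method to Brakke flows in all dimensions. They add outer barriers and a general symmetry improvement theorem.
- **Bamler and Lai** [BL] gave an independent proof without the Łojasiewicz inequality, and obtained expansions to every order. They use pseudolocality, cutoffs at carefully chosen time-dependent radii, a gauge by ambient Euclidean motions, and their general PDE–ODI principle.

The recent short classification arguments of Choi and Haslhofer [CH] take the quantization theorem as an input.

### What is new

The asymptotics are known from these works; the contribution here is the proof. The earlier proofs study a truncation of $u$ on a growing domain, and much of their work goes into controlling the truncation and the rotations of the axis. We use none of the tools listed above, and we never use the equation for $u$. The inputs are the first variation formula, the spectrum of the cylinder, and an interpolation inequality on a fixed ball.

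The idea is to work with an ambient polynomial
$$g=x^\top Gx-2\operatorname{tr}G+b\cdot x+2,$$
which is defined on all of $\Sigma_\tau$. The heat operator of the flow sends $g$ to a quadratic polynomial plus the single term $-2\nu^\top(I-G)\nu$, where $\nu$ is the unit normal. This term is bounded however $\Sigma_\tau$ behaves far from the origin. Where $\Sigma_\tau$ is close to $\{g=0\}$, we have $\nu\approx Gx/r_0$, so the term is again nearly a quadratic polynomial. This leads to the ODE
$$m\dot G=F-(\operatorname{tr}F)\,G,\qquad F=G^2-G^3 .$$
Rotated cylinders correspond to orthogonal projections $G$. These are equilibria, so no gauge is needed. The small eigenvalues of $G$ obey $m\dot\lambda\approx\lambda^2$, which gives the quantization.

Several ingredients have precedents. Square-root-of-quadratic profiles, with parameters fixed by orthogonality conditions, appear in the graphical setting in [GKS, G]. Gaussian $L^2$ distances taken over the whole hypersurface are used in [SWX, FH]. Inequality (4) is Ecker's [E]. The analysis of a matrix Riccati equation through its eigenvalues follows [FL, DZ]. Section 5 is Łojasiewicz's classical finite-dimensional argument, applied to one explicit polynomial.

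## 2. Standard facts

We write $\int f=\int_{\Sigma_\tau}f\,e^{-|x|^2/4}\,d\mathcal H^n$ and $\|f\|^2=\int|f|^2$. Integrals with limits are over time. The ambient derivative is $D$, the tangential gradient is $\nabla$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Matrices carry the Hilbert–Schmidt norm. The normal velocity of $\Sigma_\tau$ is $\phi=\vec H+x^\perp/2$, which tends to $0$ on compact sets.

Let $\chi(x)=\chi_1(x/R)$, where $\chi_1$ is a fixed smooth, radially nonincreasing cutoff that equals $1$ on $B_1$ and is supported in $B_2$. The radius $R\ge2r_0$ is independent of time and will be fixed in Section 4. Until then, the constants $C,c>0$ may depend on the flow but not on $R$. The symbol $o(1)$ denotes a function of $\tau$ alone that tends to $0$ as $\tau\to-\infty$ with $R$ fixed. All assertions are for $\tau$ sufficiently negative, depending on $R$.

**Moments.** The unweighted integral of $(\varrho^2-|X|^2-2nt)_+^3$ over $X\in M_t$ is nonincreasing in $t$, because the integrand is a compactly supported subsolution of the heat equation on $M_t$. By (H), at time $-\varrho^2$ the integral is at most $C\varrho^{n+6}$. Hence $\mathcal H^n(M_t\cap B_{\varrho/2})\le C\varrho^n$ whenever $\varrho^2\ge|t|$. After rescaling,
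$$\mathcal H^n(\Sigma_\tau\cap B_r)\le Cr^n\quad(r\ge1),\qquad\text{so}\qquad\int\langle x\rangle^j\le C_j\quad\text{for all }j.\tag{1}$$

**Huisken's formula and Ecker's inequality.** For a compactly supported vector field $Z$, the first variation formula reads
$$\int\phi\cdot Z=\int\big(\tfrac12x\cdot Z-\operatorname{div}_{\Sigma}Z\big).\tag{2}$$
For a smooth ambient function $f(x,\tau)$, define on $\Sigma_\tau$
$$\Box f=\partial_\tau f+\tfrac12x\cdot Df-\operatorname{tr}D^2f+D^2f(\nu,\nu).$$
Then $\Box(f_1f_2)=f_1\Box f_2+f_2\Box f_1-2\nabla f_1\cdot\nabla f_2$. If $f$ has compact support in $x$, then $\frac d{d\tau}\int f=\int(\partial_\tau f+\phi\cdot Df-|\phi|^2f)$. Taking $Z=Df$ in (2) gives Huisken's formula [H]:
$$\frac d{d\tau}\int f=\int\big(\Box f-|\phi|^2f\big).\tag{3}$$
Taking $Z=f^2x$ gives $\frac12\|fx\|^2=n\|f\|^2+\int fx\cdot(2\nabla f+f\phi)$, and therefore
$$\|\langle x\rangle f\|^2\le C\big(\|f\|^2+\|\nabla f\|^2+\|f\phi\|^2\big).\tag{4}$$

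Inequality (4) extends to polynomials. Formula (3), integrated in time, extends to nonnegative polynomials whose coefficients are smooth in $\tau$. To see this, multiply by $\chi_1(x/r)$ and let $r\to\infty$. The terms containing $\phi$ converge monotonically, and the others are dominated thanks to (1).

**The spectrum.** The operator $-\Delta_\Gamma+\frac12y\cdot\nabla$ on the Gaussian $L^2$ space of $\Gamma$ has an eigenbasis consisting of products of a Hermite polynomial of degree $i$ and a spherical harmonic of degree $j$. The corresponding eigenvalue is
$$\frac i2+\frac{j(j+m-1)}{2m}\ \ge\ \frac{i+j}2 .$$
Hence
$$\|\nabla f\|_\Gamma^2\ge\tfrac32\|f\|_\Gamma^2\quad\text{if $f$ is orthogonal on $\Gamma$ to all polynomials of degree at most 2.}\tag{5}$$

## 3. The best-fitting quadric

For a symmetric $(n+1)\times(n+1)$ matrix $G$ and a vector $b\in\mathbb R^{n+1}$, put
$$h_{G,b}(x)=x^\top Gx-2\operatorname{tr}G+b\cdot x .$$
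Let $V$ be the vector space of these polynomials, and let $P$ be the projection $(y,z)\mapsto(0,z)$. Then
$$2+h_{P,0}=|z|^2-2m .$$
So $h_{P,0}=-2$ on $\Gamma$, and every polynomial of degree at most 2 agrees on $\Gamma$ with an element of $V$. A polynomial of degree at most 2 that vanishes on $\Gamma\cap B_{2r_0}$ is a multiple of $2+h_{P,0}$, and $2+h_{P,0}\notin V$. By (H), it follows that
$$\int\chi\,h_{G,b}^2\ge c\,(|G|^2+|b|^2)\qquad\text{for all }G,b.\tag{6}$$

**Definition.** Let $g=2+h_{G(\tau),b(\tau)}$ be the minimizer of $\int\chi g^2$ over $2+V$. Equivalently,
$$\int\chi\,g\,h=0\qquad\text{for all }h\in V.\tag{7}$$

By (6), this is an invertible linear system for $(G,b)$. Its coefficients are smooth in $\tau$ and converge to those of the same system on $\Gamma$. Hence $(G,b)$ is smooth in $\tau$ and tends to $(P,0)$. In particular
$$\eta:=|g|+|\nabla g|$$
tends to $0$ uniformly on $\Sigma_\tau\cap B_L$ for every $L$, and $\|g\|\to0$ by (1).

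Set
$$F=G^2-G^3,\qquad a=\operatorname{tr}F,\qquad\delta=|G-G^2|+|b|,\qquad\sigma=|F|+|b| .$$
We have $F=G(G-G^2)$ and $(G-G^2)^2=F(I-G)$. Also, $m+1$ eigenvalues of $G$ lie within $C\delta$ of $1$, and the others lie within $C\delta$ of $0$. Therefore
$$\delta=o(1),\qquad c\,\delta^2\le\sigma\le C\delta,\qquad|\operatorname{tr}G-m-1|\le C\delta.\tag{8}$$
Define the defect $p=(p_1,p_2)$ by
$$\dot G=\tfrac1m(F-aG)+p_1,\qquad\dot b=\tfrac12b+p_2,\tag{9}$$
and write $h_p=h_{p_1,p_2}$.

**Lemma 1.** *At every point of $\Sigma_\tau$,*
$$\Box g=g+h_p+\mathcal E,\qquad\text{where}\quad|\mathcal E|\le o(1)\langle x\rangle\,\eta+C\delta\sigma\langle x\rangle^6 .$$

*Proof.* Put $q=\nu^\top(I-G)\nu$ and $E=2mq-x^\top Fx$. From the definition of $\Box$,
$$\Box g=g+h_{\dot G,\,\dot b-b/2}-2q .$$
Since $2=g-h_{G,b}$, we have
$$x^\top Fx=h_{F,0}+2a=h_{F-aG,\,0}+ag-a\,b\cdot x .$$
So the identity holds with $m\mathcal E=-E-ag+a\,b\cdot x$. The last two terms satisfy the required bound, because $|a|\le C\sigma=o(1)$ and $|b|\le\delta$. It remains to estimate $E$.

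Let $v=Gx$, and let $\xi$ be its tangential part. Since $Dg=2v+b$, we have $|\xi|\le\eta+|b|$. Since $v-\xi$ is a multiple of $\nu$,
$$(|v|^2-|\xi|^2)\,q=(v-\xi)^\top(I-G)(v-\xi)=x^\top Fx-2\xi^\top(G-G^2)x+\xi^\top(I-G)\xi .$$
As $|q|\le C$, this gives
$$|E|\le\big||v|^2-2m\big|\,|q|+C\big(|\xi|+\delta|x|\big)\,|\xi| .$$
Moreover,
$$|v|^2-2m=g-x^\top(G-G^2)x+2(\operatorname{tr}G-m-1)-b\cdot x .$$
Put $\kappa=\eta+\delta\langle x\rangle^2$. By (8), both $\big||v|^2-2m\big|$ and $|\xi|+\delta|x|$ are at most $C\kappa$. Also $|q|\le|E|+\sigma|x|^2$ and $|\xi|\le\eta+\sigma$. Hence, for some constant $C_1\ge1$,
$$|E|\le C_1\kappa\,\big(|E|+\eta+\sigma\langle x\rangle^2\big).$$

*Points where $C_1\kappa\le\frac12$.* Absorb $|E|$ into the left side. Using $\sigma\langle x\rangle^2\le C\kappa$, we get
$$|E|\le2C_1\big(\kappa\eta+\eta\sigma\langle x\rangle^2+\delta\sigma\langle x\rangle^4\big)\le C\kappa\eta+C\delta\sigma\langle x\rangle^4 .$$

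*Points where $C_1\kappa>\frac12$.* The definition of $E$ gives $|E|\le C(1+\delta|x|^2)\le C\kappa$. If $\eta\ge\delta\langle x\rangle^2$, then $\kappa\le2\eta$. Otherwise, by (8),
$$\kappa\le C\kappa^3\le C\delta^3\langle x\rangle^6\le C\delta\sigma\langle x\rangle^6 .$$

In all cases, $|E|\le C\min(1,\kappa)\,\eta+C\delta\sigma\langle x\rangle^6$. Finally, $\sup_{\Sigma_\tau}\min(1,\kappa)/\langle x\rangle\to0$, because $\kappa\to0$ uniformly on every fixed ball. ∎

## 4. The energy inequality

**Proposition 2.** *If $R$ is fixed sufficiently large, then for almost every $\tau\ll0$,*
$$\frac d{d\tau}\|g\|^2+c\,\big(\|g\|^2+|p|^2\big)\le C\delta^2\sigma^2.\tag{10}$$

*Proof.* Let $\mathcal D=2\|\nabla g\|^2+\|g\phi\|^2$. Apply (3) to $g^2$ and use Lemma 1. This shows that $\|g\|^2$ is locally absolutely continuous, and that for almost every $\tau$ we have $\mathcal D<\infty$ and
$$\frac d{d\tau}\|g\|^2=2\|g\|^2-\mathcal D+2\int g\,h_p+2\int g\,\mathcal E.\tag{11}$$

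*Step 1: $\mathcal D$ controls $g$.* Pull $\chi g$ back to a compactly supported function $f$ on $\Gamma$ by the graph parametrization. On $B_{2R}$ this parametrization converges smoothly to the identity. So by (7), the projection of $f$ onto the polynomials of degree at most 2 has norm at most $o(1)\|f\|_\Gamma$. Then (5) and $|D\chi|\le C/R$ give
$$(3-o(1))\|\chi g\|^2\le2\|\nabla(\chi g)\|^2\le\mathcal D+CR^{-1}(\|g\|^2+\mathcal D).$$
By (4),
$$\|g\|^2-\|\chi g\|^2\le R^{-2}\|\langle x\rangle g\|^2\le CR^{-2}(\|g\|^2+\mathcal D).$$
Thus $3\|g\|^2\le\mathcal D+(CR^{-1}+o(1))(\|g\|^2+\mathcal D)$. For $R$ large, using (4) once more, we obtain
$$\|g\|^2\le\tfrac25\mathcal D,\qquad\|\langle x\rangle g\|+\|\eta\|\le C\sqrt{\mathcal D}.\tag{12}$$

*Step 2: $\mathcal D$ controls $p$.* Fix a time-independent $h\in V$ whose coefficient pair has norm 1. Differentiate (7) using (3) and Lemma 1. Since $\int\chi hg=0$, we get
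$$\int\chi\,h\,h_p=\int\Big(-\chi h\,\mathcal E-g\,\Box(\chi h)+2\nabla g\cdot\nabla(\chi h)+|\phi|^2\chi h\,g\Big).$$
Here $|\chi h|+|\nabla(\chi h)|+|\Box(\chi h)|\le C\langle x\rangle^2$, and $|\phi|\le1$ on $B_{2R}$. By Cauchy–Schwarz and (1), the right side is at most $C(\|\eta\|+\delta\sigma)$. At any given time with $p\ne0$ we may take $h=h_p/|p|$. Then (6) and (12) yield
$$|p|\le C\big(\sqrt{\mathcal D}+\delta\sigma\big).\tag{13}$$

*Step 3: absorption.* By (7), (1) and $1-\chi\le|x|/R$,
$$\Big|\int g\,h_p\Big|=\Big|\int(1-\chi)\,g\,h_p\Big|\le CR^{-1}\|g\|\,|p| .$$
By Lemma 1 and (1),
$$\Big|\int g\,\mathcal E\Big|\le o(1)\|\langle x\rangle g\|\,\|\eta\|+C\delta\sigma\|g\| .$$
Inserting these bounds, (12) and (13) into (11) gives
$$\frac d{d\tau}\|g\|^2\le-\Big(\frac15-\frac CR-o(1)\Big)\mathcal D+C\delta\sigma\sqrt{\mathcal D}.$$
For $R$ large, the right side is at most $-\frac1{10}\mathcal D+C\delta^2\sigma^2$. By (12) and (13), $\|g\|^2+|p|^2\le C(\mathcal D+\delta^2\sigma^2)$, and (10) follows. ∎

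From now on $R$ is fixed. The asymptotics of $(G,b)$ will be derived from (9) and (10) by ODE arguments.

## 5. Decay

**Proposition 3.** *For $\tau\ll0$,*
$$|G-P|+|b|\le C|\tau|^{-1},\qquad\|g\|\le C|\tau|^{-5/2},\qquad\int_{-\infty}^\tau|p|\le C|\tau|^{-2}.$$

*Proof.* Let $\Phi(\lambda)=\lambda^3/3-\lambda^4/4$, so that $F=\Phi'(G)$. Define
$$J=\operatorname{tr}\Phi(G)-\frac{m+1}{12}+\frac{a^2}2+\frac{|b|^2}2 .$$
Near $0$ we have $|\Phi|\le C|\Phi'|^{3/2}$, and near $1$ we have $|\Phi-\frac1{12}|\le C|\Phi'|^2$. Summing over the eigenvalues of $G$ gives
$$|J|\le C\sigma^{3/2}.\tag{14}$$

Let $N=F-aG$. Its trace is $a(1-\operatorname{tr}G)=-(m+o(1))\,a$. Hence $|a|\le C|N|$, and so $|F|\le C|N|$. The gradient of $J$ with respect to $G$ is
$$F+a(2G-3G^2)=N+3a(G-G^2)=N+O(\delta\sigma).$$
So (9) gives
$$\dot J\ge\tfrac1m|N|^2+\tfrac12|b|^2-C\delta\sigma^2-C\sigma|p|\ge c\,\sigma^2-C|p|^2 .$$
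Put $W=J-K\|g\|^2$ for a large constant $K$. By (10), (14) and $\delta=o(1)$,
$$\dot W\ge c\,\big(\sigma^2+\|g\|^2+|p|^2\big)\ge c\,|W|^{4/3}.\tag{15}$$
Since $W\to0$ as $\tau\to-\infty$, we have $W\ge0$. If $W(\tau)>0$, then $\frac{d}{d\tau}W^{-1/3}\le-c$ on $[\tau,\tau/2]$, which forces $W(\tau)^{-1/3}\ge c|\tau|$. Thus $W\le C|\tau|^{-3}$, and integrating (15) gives
$$\int_{-\infty}^\tau(\sigma^2+|p|^2)\le C|\tau|^{-3}.\tag{16}$$

For $\alpha>0$, Cauchy–Schwarz on the intervals $[2^{i+1}\tau,2^i\tau]$ shows that
$$\int_{-\infty}^\tau f^2=O(|\tau|^{-2\alpha-1})\quad\Longrightarrow\quad\int_{-\infty}^\tau|f|=O(|\tau|^{-\alpha}).\tag{17}$$
By (9), $|\dot G|+|\dot b|\le C(\sigma+|p|)$. So (16) and (17) give the first claim, and in particular $\delta\le C/|\tau|$. Now integrate (10) and use (16):
$$\|g\|^2+c\int_{-\infty}^\tau|p|^2\le C|\tau|^{-2}\int_{-\infty}^\tau\sigma^2\le C|\tau|^{-5}.$$
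This gives the second claim, and (17) gives the third. ∎

## 6. Proof of the Theorem

With respect to the splitting $\mathbb R^k\times\mathbb R^{m+1}$, write
$$G=\begin{pmatrix}A&B^\top\\B&I+Y\end{pmatrix}.$$
By Proposition 3, $A,B,Y=O(|\tau|^{-1})$. Hence $G-G^2=\operatorname{diag}(A,-Y)+O(|\tau|^{-2})$, and the blocks of $F=(G-G^2)G$ satisfy
$$F_{11}=A^2+O(|\tau|^{-3}),\qquad F_{21}=-YB+O(|\tau|^{-3}),\qquad F_{22}=-Y+O(|\tau|^{-2}).\tag{18}$$

**Step 1: $Y$, $b$ and $B$ are $O(|\tau|^{-2})$.** By (9) and (18),
$$m\dot Y=-Y+(\operatorname{tr}Y)I+O(|\tau|^{-2}+|p|),\qquad\dot b=\tfrac12b+O(|p|).$$
So $\operatorname{tr}Y$, the trace-free part of $Y$, and $b$ are bounded solutions of equations $\dot f=\mu f+O(|\tau|^{-2}+|p|)$, with $\mu=1$, $-\frac1m$ and $\frac12$ respectively. Integrate forward from $2\tau$ if $\mu<0$, and backward from $\tau/2$ if $\mu>0$. By Proposition 3,
$$|f(\tau)|\le Ce^{-c|\tau|}+C\int_{2\tau}^{\tau/2}e^{-|\mu||\tau-s|}\big(s^{-2}+|p(s)|\big)\,ds\le C|\tau|^{-2}.$$
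Thus $Y$ and $b$ are $O(|\tau|^{-2})$, and by (18) so is $a$. Now (9) and (18) give
$$\dot B=O(|\tau|^{-3}+|p|),\qquad\dot A=\tfrac1mA^2+O(|\tau|^{-3}+|p|).$$
Integrating from $-\infty$, we find
$$B=O(|\tau|^{-2}),\qquad A=\tilde A+O(|\tau|^{-2}),\qquad\text{where }\tilde A(\tau)=\frac1m\int_{-\infty}^\tau A^2 .$$

**Step 2: quantization of $A$.** We have $\frac d{d\tau}\tilde A=\frac1m\tilde A^2+O(|\tau|^{-3})$. Put $s=\log|\tau|$ and $S(s)=|\tau|\tilde A/m$. Then $S$ is symmetric and bounded, and
$$S'=S-S^2+O(e^{-s})\qquad(s\to+\infty).\tag{19}$$
Each ordered eigenvalue $\lambda$ of $S$ is Lipschitz, and almost everywhere
$$\lambda'=\lambda-\lambda^2+O(e^{-s}).$$
Indeed, for small $\varepsilon$ the ordered eigenvalues of $S+\varepsilon(S-S^2)$ are the numbers $\lambda+\varepsilon(\lambda-\lambda^2)$, and ordered eigenvalues are 1-Lipschitz functions of a symmetric matrix.

Let $\ell\notin\{0,1\}$. When $s$ is large and $\lambda$ is near $\ell$, the derivative $\lambda'$ has a fixed sign and is bounded away from $0$. So $\lambda$ can neither oscillate across $\ell$ nor converge to $\ell$. Being bounded, $\lambda$ converges to $0$ or to $1$.

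- If $\lambda\to0$, then eventually $|\lambda|'\ge-Ce^{-s}$. Integrating to $+\infty$ gives $|\lambda|\le Ce^{-s}$.
- If $\lambda\to1$, then $\zeta=|1-\lambda|$ satisfies $\zeta'\le-\zeta+\zeta^2+Ce^{-s}$. Eventually $\zeta\le\frac12$, so $\zeta\le Ce^{-s/2}$. Then $\zeta'\le-\zeta+Ce^{-s}$, so $\zeta\le Cse^{-s}$.

Hence $|S-S^2|\le Cse^{-s}$, and (19) gives $|S'|\le Cse^{-s}$. Therefore $S=\Pi+O(se^{-s})$ for a constant symmetric matrix $\Pi$ with $\Pi^2=\Pi$. That is,
$$A=\frac m{|\tau|}\,\Pi+O\big(|\tau|^{-2}\log|\tau|\big).$$

**Step 3: from $g$ to $u$.** Set
$$Q=-\frac{r_0}4\,\Pi,\qquad\psi=y^\top Qy-2\operatorname{tr}Q .$$
Each eigenvalue of $Q$ is $0$ or $-\sqrt{2m}/4$, and $m\Pi=-2r_0Q$. By Steps 1 and 2,
$$g=|z|^2-r_0^2-\frac{2r_0}{|\tau|}\,\psi+h,\tag{20}$$
where $h\in V$ has coefficients of size $O(|\tau|^{-2}\log|\tau|)$.

Fix $l$ and a large $L$, and let $\tilde g(y,\omega)=g(y,(r_0+u)\omega)$ on $\Gamma\cap B_L$. Proposition 3 gives $\|\tilde g\|_{L^2}=O(|\tau|^{-5/2})$. By (H), every $C^j$ norm of $\tilde g$ stays bounded as $\tau\to-\infty$. For $j$ large in terms of $l$ and $n$, the Gagliardo–Nirenberg interpolation inequality gives
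$$\|\tilde g\|_{C^l}\le C_{l,L}\,\|\tilde g\|_{L^2}^{4/5}\,\|\tilde g\|_{C^j}^{1/5}=O(|\tau|^{-2}).$$
So (20) becomes
$$(r_0+u)^2=r_0^2+\frac{2r_0}{|\tau|}\,\psi+O\big(|\tau|^{-2}\log|\tau|\big)\qquad\text{in }C^l(\Gamma\cap B_L).$$
Taking square roots gives $u=\psi/|\tau|+O(|\tau|^{-2}\log|\tau|)$ in the same norm. This proves the Theorem. ∎

## 7. Complement: the Gaussian-norm version

This section is not needed for the Theorem. Du and Haslhofer also state their result in the Gaussian $L^2$ norm of $\Gamma$, with $u$ truncated at a radius $|\tau|^\gamma$. We recover that version too.

Call $\rho(\tau)\to\infty$ a *graphical radius* if $u$ is defined on $\Gamma\cap B_{2\rho}$ and satisfies $\|u\|_{C^4}\le\rho^{-2}$ there. Let $\hat u$ be $u$ times a cutoff with values in $[0,1]$ that equals $1$ for $|y|\le\rho/2$ and $0$ for $|y|\ge\rho$.

**Proposition 4.** *Assume (H).*

*(a) For every graphical radius, $\big\|\,|\tau|\hat u-\psi\,\big\|_\Gamma\to0$ as $\tau\to-\infty$.*

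*(b) If each $M_t$ bounds a convex set, then $\rho=|\tau|^{1/50}$ is a graphical radius.*

Ancient noncollapsed flows are convex [HK], so both parts apply in the setting of [DH1].

*Proof.* Let $w=|z|^2-2m$. By (20), (1) and Proposition 3,
$$\big\|\,|\tau|w-2r_0\psi\,\big\|\to0,\qquad\text{and in particular}\quad\|w\|\le C/|\tau| .\tag{21}$$

(a) On the graph, $w=(2r_0+u)u$, so
$$|\tau|u-\psi=\frac{(|\tau|w-2r_0\psi)-u\psi}{2r_0+u}.$$
Over $\{|y|\le\rho\}$, the Gaussian measures of the graph and of $\Gamma$ are uniformly comparable, and $|u|\le\rho^{-2}$. So by (21), the norm of $|\tau|u-\psi$ on this set tends to $0$. The norm of $\psi$ on $\{|y|\ge\rho/2\}$ also tends to $0$, and (a) follows.

(b) Let $\nu_y=(I-P)\nu$. Then $\Box w=w-2|\nu_y|^2$, and $|\nabla w|^2=4(|z|^2-(z\cdot P\nu)^2)\ge4|z|^2|\nu_y|^2$. Hence
$$\Box(w^2)\le2w^2-(12w+16m)|\nu_y|^2\le5w^2 .$$
In the original variables, $\Box$ is $|t|$ times the heat operator of $M_t$. So $e^{-5\tau}w^2$ is a nonnegative subsolution of the heat equation with polynomial growth.

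Given $x_0\in\Sigma_\tau$, define $T$ by $e^T=2\langle x_0\rangle^2$, and let $x_1=e^{-T/2}x_0\in B_1$. Huisken's formula, centered at the space-time point corresponding to $(x_0,\tau)$, gives
$$w^2(x_0)\le\frac{e^{5T}}{(4\pi(1-e^{-T}))^{n/2}}\int_{\Sigma_{\tau-T}}w^2\exp\Big(-\frac{|x-x_1|^2}{4(1-e^{-T})}\Big)\,d\mathcal H^n .$$
The exponential is at most $e^{|x|/2}e^{-|x|^2/4}$. By Cauchy–Schwarz, (1) and (21), the integral is at most $C/|\tau|$. So $w^2(x_0)\le C\langle x_0\rangle^{10}/|\tau|$. Thus, in the ball of radius $|\tau|^{1/20}$, $\Sigma_\tau$ lies within $\varepsilon=C|\tau|^{-1/4}$ of $\Gamma$.

By connectedness and (H), within this ball the convex set bounded by $\Sigma_\tau$ contains $\{|z|<r_0-\varepsilon\}$ and misses $\{|z|>r_0+\varepsilon\}$. By convexity, in the ball of half the radius, $\Sigma_\tau$ is a graph over $\Gamma$ with $|u|\le\varepsilon$ and $|\nabla u|\le C\sqrt\varepsilon$.

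For a graphical mean curvature flow with bounded gradient, the Ecker–Huisken interior estimates [EH] bound all higher derivatives on smaller parabolic balls. Hence every derivative of $u$ is uniformly bounded in the ball of radius $|\tau|^{1/30}$. Interpolation on unit balls gives $\|u\|_{C^4}\le C|\tau|^{-1/5}\le\rho^{-2}$ on $\Gamma\cap B_{2\rho}$. ∎
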